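# One-Loop Pure Spinor Amplitudes without the $b$ Ghost or Unintegrated Vertex Operators

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the pure spinor formalism, one-loop amplitudes with all vertex operators integrated have so far required Siegel gauge, together with a smearing regulator for the resulting poles in $\bar\lambda\lambda$. We show that the product of the $b$ ghost with $\lambda\gamma^m\theta$ is BRST-equivalent to a polynomial in the minimal variables. This leads to a prescription for $n$-point open string one-loop amplitudes, at any mass level, which has no $b$ ghost, no unintegrated vertex operator and no poles in $\bar\lambda\lambda$. It does not require Siegel gauge, and its integrand differs from the standard one by explicit total derivatives.

For four massless states the new insertion reduces to the current $\frac14(\omega\lambda+\theta d)$. We evaluate this amplitude and show that it equals the standard one, including its normalization, for both open and closed strings.

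## 1 Introduction

The pure spinor formalism [1] computes superstring amplitudes with manifest super-Poincaré covariance. Its loop prescriptions [2, 3] are modelled on the bosonic string, although the $b$ ghost is a singular composite operator and there is no $c$ ghost. At one loop, one inserts a single $b$ ghost and leaves one vertex operator unintegrated. This remains the starting point for both massless and massive computations [4].

In the bosonic string one can instead integrate all the vertex operators and insert the ghost number current. Aisaka and Berkovits [5] carried this over to the pure spinor formalism, and constructed the Siegel gauge vertex operators $b_{-1}b_0V^*$ for that purpose. Their prescription has three limitations. It holds only in Siegel gauge, and gives zero at four points with the usual vertex operators. The poles of the Siegel gauge operators call for the smearing regulator of [6], which was applied without imposing the pure spinor constraint. Finally, the terms contributing to the four-point amplitude were identified but not evaluated.

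It will be shown here that a different insertion removes all three limitations. Let $c^m=\frac12\lambda\gamma^m\theta$. Although $b$ has no representative in the minimal variables, $bc^m$ has one, namely

$$
Z^m=-\tfrac14\Pi_n\left(\lambda\gamma^m\gamma^n\omega+\theta\gamma^m\gamma^n d\right)+\tfrac18\,\theta\gamma^m\left(N_{np}\gamma^{np}+J\right)\partial\theta . \tag{1.1}
$$

From $Z^m$ we build an insertion $\mathcal J^m$ which is independent of the external states. Up to total derivatives, its correlator with $n$ integrated vertex operators is the loop momentum times the standard integrand. The amplitude is then read off from the term linear in the loop momentum.

Several ingredients come from earlier work. The operators $G^\alpha$ and $H^m$ that make up $Z^m$ are due to Berkovits [7, 2], and the stress tensor term in $\mathcal J^m$ resembles one in the picture-raised $b$ ghost of [2]. Conjugates of $b_0$ in the BRST cohomology were constructed by Jusinskas [8]. Kashyap, following Seki and Takahashi, used $\lambda\gamma^m\theta$ to fix the residual symmetry of the two-point tree amplitude [9], and the question of a one-loop analog was raised in [10].

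The four-point superspace integral that we shall meet was found by Berkovits and Mafra [11] as an identity for the $t_8$ tensor, without a derivation from an amplitude. One-loop computations with only integrated vertex operators also exist in the different formalism of Lee and Siegel [12], and a $b$ operator in minimal variables is known for the super-Yang-Mills field theory [13].

Section 2 fixes conventions and lists the properties of correlators that are assumed. Section 3 constructs $Z^m$. Section 4 derives the prescription, evaluates the four-point amplitude and makes a check at five points. Section 5 summarizes the results and their scope.

## 2 A brief review of the formalism

### 2.1 Fields and BRST transformations

We describe one chiral half of the string, in the conventions of [2]. The minimal variables are $(x^m,\theta^\alpha,p_\alpha)$, a pure spinor $\lambda^\alpha$ with $\lambda\gamma^m\lambda=0$, and its conjugate $\omega_\alpha$. We write $d_\alpha$ for the supersymmetric completion of $p_\alpha$, and

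$$
\begin{aligned}
&\Pi^m=\partial x^m+\tfrac12\theta\gamma^m\partial\theta,\qquad N^{mn}=\tfrac12\omega\gamma^{mn}\lambda,\qquad J=\omega\lambda,\\
&T=-\tfrac12\Pi^m\Pi_m-d\,\partial\theta+\omega\,\partial\lambda .
\end{aligned}\tag{2.1}
$$

The non-minimal variables are $(\bar\lambda_\alpha,r_\alpha)$ and their conjugates $(\bar\omega^\alpha,s^\alpha)$. The BRST operator $Q=\oint(\lambda d+r\bar\omega)$ acts as

$$
\begin{aligned}
&Q\theta=\lambda,\qquad Qx^m=c^m\equiv\tfrac12\lambda\gamma^m\theta,\qquad Q\Pi^m=\lambda\gamma^m\partial\theta,\\
&Qd=-\Pi_m\gamma^m\lambda,\qquad Q\omega=-d .
\end{aligned}\tag{2.2}
$$

It is a derivation of the normal-ordered product $(AB)(w)=\oint\frac{dz}{2\pi i}\frac{A(z)B(w)}{z-w}$.

The composite ghost $b$ satisfies $Qb=T$ [3, 6]. It has weight two, is homogeneous of degree zero in $(\bar\lambda,r)$, and is at most cubic in $r$. The ghost for the total stress tensor is $b+s\partial\bar\lambda$, and we denote its modes by $b_n$. They satisfy $\{Q,b_n\}=L_n$ and anticommute with each other [14]. The term $s\partial\bar\lambda$ and its BRST variation drop out of all correlators below, since $\partial\bar\lambda$ and $\partial r$ will have nothing to contract with.

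An external state of any mass level is described by vertex operators $(V,U)$ of weights $(0,1)$ with

$$
QV=0,\qquad QU=\partial V. \tag{2.3}
$$

We require only that they be regular at $\lambda=0$ and independent of $\bar\omega$ and $s$. The usual massless example is

$$
V=\lambda^\alpha A_\alpha,\qquad U=\partial\theta^\alpha A_\alpha+\Pi^mA_m+d_\alpha W^\alpha+\tfrac12N^{mn}F_{mn}. \tag{2.4}
$$

Fermionic polarizations are taken to anticommute, so every $U$ is bosonic.

### 2.2 The standard one-loop amplitude

On the torus $z\sim z+1\sim z+\tau$, choose a horizontal cycle $\Gamma$ that avoids the vertex operators, and define

$$
a^m=\int_\Gamma dz\,\partial x^m,\qquad B=\int_\Gamma dz\,b,\qquad L=\int_\Gamma dz\,T. \tag{2.5}
$$

Thus $a^m/2\pi$ is the loop momentum. Let $\langle\cdots\rangle_a$ be the chiral correlator at fixed $a^m$ [15], including the usual zero mode regulator $\mathcal N_0$ of [3] and omitting the momentum delta function. It is defined for insertions that are invariant under constant shifts of $x^m$. The plane waves contribute

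$$
\mathcal I=\exp\Big(\frac{i\tau a^2}{4\pi}+ia\cdot\sum_ik_iz_i\Big)\prod_{i<j}\Big(\frac{\vartheta_1(z_i-z_j)}{\vartheta_1'(0)}\Big)^{k_i\cdot k_j}. \tag{2.6}
$$

Write $\mathbb U=U_1(z_1)\cdots U_n(z_n)$, and let $\mathbb U_i$ be the same product with $V_i$ in place of $U_i$. Then $Q\mathbb U=\sum_i\partial_i\mathbb U_i$, where $\partial_i=\partial/\partial z_i$.

For open strings the torus is the double of the annulus or Möbius strip, and the boundaries are horizontal lines. Let $q$ be the total momentum entering through one boundary, which vanishes except for the non-planar annulus. The Neumann conditions fix $a$ to a value $a_*$ proportional to $q$. For a given topology and Chan-Paton ordering, the standard amplitude is

$$
\mathcal A_n=\int d\tau\int_Dd^nz\,\langle B\,\mathbb U_1\rangle_{a_*}. \tag{2.7}
$$

Here $D$ consists of all boundary positions with the given cyclic ordering, so the arbitrary position of $V_1$ has been averaged over a boundary of unit length.

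We shall use the three properties on which the gauge invariance of (2.7) itself rests [3, 6, 11].

1. $\langle Q\mathcal O\rangle_a=0$ if $\mathcal O$ is less singular at $\lambda=0$ than the operator $\bar\lambda\theta/(\bar\lambda\lambda+r\theta)$, which trivializes the cohomology and diverges as $\bar\lambda r^{10}/(\bar\lambda\lambda)^{11}$.
2. $\langle L\,\mathcal O\rangle_a=2\pi i\,\partial_\tau\langle\mathcal O\rangle_a$.
3. Surface terms where vertex operators collide are dropped, by the cancelled propagator argument.

The third property is needed only to pass from integrands to amplitudes. For massive states it carries the usual caveat about mass renormalization.

## 3 A polynomial substitute for the ghost current

Since $Q(bc^m)=(Tc^m)$, we look for an operator in the minimal variables with the same BRST variation.

### 3.1 Construction of $Z^m$

We first ignore normal ordering. Consider the operators [7, 2]

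$$
\begin{aligned}
G^\alpha&=\tfrac12\Pi_m(\gamma^md)^\alpha+\lambda^\alpha(\omega\partial\theta)-\tfrac12(\gamma_m\omega)^\alpha(\lambda\gamma^m\partial\theta)\\
&=\tfrac12\Pi_m(\gamma^md)^\alpha-\tfrac14N_{mn}(\gamma^{mn}\partial\theta)^\alpha-\tfrac14J\partial\theta^\alpha,\\
H^m&=-\tfrac12\Pi_n\,\lambda\gamma^m\gamma^n\omega=N^{mn}\Pi_n-\tfrac12J\Pi^m .
\end{aligned}\tag{3.1}
$$

The two forms of $G^\alpha$ are related by

$$
(\gamma^{mn})^\alpha{}_\beta(\gamma_{mn})^\gamma{}_\delta=4\gamma^{m\,\alpha\gamma}\gamma_{m\,\beta\delta}-2\delta^\alpha_\beta\delta^\gamma_\delta-8\delta^\alpha_\delta\delta^\gamma_\beta .
$$

The expressions in terms of $N^{mn}$ and $J$ show that both operators are compatible with the pure spinor constraint.

By (2.2), the three terms in the first line of (3.1) vary into

$$
\tfrac12(\lambda\gamma^m\partial\theta)\gamma_md-\tfrac12\Pi^2\lambda,\qquad
\lambda(-d\,\partial\theta+\omega\,\partial\lambda),\qquad
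-\tfrac12(\lambda\gamma^m\partial\theta)\gamma_md ,
$$

so $QG^\alpha=\lambda^\alpha T$. Using $\lambda\gamma^m\lambda=0$, one also finds

$$
QH^m=\tfrac12\Pi_n\,\lambda\gamma^m\gamma^nd-\tfrac12(\lambda\gamma^m\gamma^n\omega)(\lambda\gamma_n\partial\theta)=\lambda\gamma^mG .
$$

Since $Q(\theta\gamma^mG)=\lambda\gamma^mG-2Tc^m$, it follows that

$$
Z^m\equiv\tfrac12\left(H^m-\theta\gamma^mG\right),\qquad QZ^m=Tc^m. \tag{3.2}
$$

This is the operator (1.1).

### 3.2 Normal ordering

We now show that quantum corrections change $Z^m$ only by total derivatives. Assign degree 1 to $\theta$ and $\lambda$, degree 2 to $x$ and $\Pi$, degree 3 to $d$, and degree 4 to $N$, $J$ and $T$. Each contraction lowers the degree by 4, so $Q$ preserves it, and $Z^m$ has degree 6.

Choose any normal ordering of (1.1) and set $E^m=QZ^m-(Tc^m)$. By (3.2), $E^m$ comes only from multiple contractions, from reordering, and from corrections to the relations among $N$, $J$, $T$ and $\lambda$ that the constraint implies. These last corrections are multiples of $\partial\lambda$ and $\partial^2\lambda$ [2, 16]. All such terms are polynomial, and their degree is lower by a multiple of 4.

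So $E^m$ is a vector of degree 2, weight 2 and ghost number 1, which means that

$$
E^m=\kappa_1\,\partial^2\lambda\gamma^m\theta+\kappa_2\,\partial\lambda\gamma^m\partial\theta+\kappa_3\,\lambda\gamma^m\partial^2\theta . \tag{3.3}
$$

It is BRST-closed by definition. The constraint gives $\lambda\gamma^m\partial^2\lambda=-\partial\lambda\gamma^m\partial\lambda$, and hence

$$
0=QE^m=(\kappa_2-\kappa_1-\kappa_3)\,\partial\lambda\gamma^m\partial\lambda .
$$

Since $\partial\lambda\gamma^m\partial\lambda\neq0$, we have $\kappa_2=\kappa_1+\kappa_3$, and then $E^m=Q\left[2\kappa_1\partial^2x^m+(\kappa_3-\kappa_1)\partial\Pi^m\right]$. Therefore

$$
\hat Z^m=Z^m-\partial\left[2\kappa_1\partial x^m+(\kappa_3-\kappa_1)\Pi^m\right]\quad\text{satisfies}\quad Q\hat Z^m=(Tc^m) \tag{3.4}
$$

exactly. The correction vanishes on integration over $\Gamma$, so the values of the $\kappa$'s are not needed.

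### 3.3 Relation to the $b$ ghost

The difference $\hat Z^m-(bc^m)$ is BRST-closed and has weight two. Using $\{Q,b_0\}=L_0$, we obtain

$$
\hat Z^m=(bc^m)+Q\Omega^m,\qquad \Omega^m=\tfrac12\,b_0\big[\hat Z^m-(bc^m)\big]. \tag{3.5}
$$

The operator $\Omega^m$ has ghost number $-1$, degree zero in $(\bar\lambda,r)$, and at most six factors of $r$. It therefore diverges no faster than $\bar\lambda r^6/(\bar\lambda\lambda)^7$, which is allowed by property 1.

## 4 One-loop amplitudes with integrated vertex operators

### 4.1 The missing zero mode

On the torus $d_\alpha$ has sixteen zero modes. The regulator $\mathcal N_0$ supplies eleven, so a correlator vanishes unless the other insertions supply five. Four massless integrated vertex operators supply at most four, and the ghost number current supplies none. In [5] the fifth came from the smearing regulator. Here it will come from the term $\theta\gamma^m\gamma^nd$ in $Z^m$.

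### 4.2 The prescription and its derivation

Let $\tilde x^m(z)=x^m(z)-a^mz$, which is periodic along $\Gamma$, and let $z_0$ be a point just off $\Gamma$. The new insertion is

$$
\mathcal J^m=\int_\Gamma dz\left[Z^m(z)-(T\tilde x^m)(z)+\tilde x^m(z_0)\,T(z)\right]. \tag{4.1}
$$

It is polynomial in the minimal variables and invariant under constant shifts of $x^m$.

Let $v$ be a vector with $v\cdot k_1=0$. We shall prove that, for all $\tau$, $z_i$ and $a$,

$$
\boxed{\;\langle v\cdot\mathcal J\;\mathbb U\rangle_a=(v\cdot a)\,\langle B\,\mathbb U_1\rangle_a+2\pi i\,\partial_\tau R-\sum_{i=1}^n\partial_iS_i\;} \tag{4.2}
$$

with $R$ and $S_i$ given in (4.8). If in addition $v\cdot q=0$ and $v^2=1$, it will follow that

$$
\boxed{\;\mathcal A_n=\int d\tau\int_Dd^nz\;\frac{d}{dt}\Big[\langle v\cdot\mathcal J\;U_1\cdots U_n\rangle_a-2\pi i\,\partial_\tau R\Big]_{a=a_*+tv}\bigg|_{t=0}\;} \tag{4.3}
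$$

The function $R$ also contains only integrated vertex operators and no $b$ ghost. It gives a surface term in $\tau$, of the kind that produces the hexagon anomaly [11]. We keep it so that (4.3) agrees with (2.7) before the $\tau$ integration.

To begin, we vary the first vertex operator along its mass shell. Choose $u$ with $u\cdot k_1=1$. The Lorentz generator $M_{mn}=v_mu_n-u_mv_n$ satisfies $Mk_1=v$. Let $\delta$ be $-i$ times the variation of an operator when its momentum and polarizations are rotated by $M$, and define

$$
U_1'=\delta U_1-(v\cdot a)z_1U_1,\qquad V_1'=\delta V_1-(v\cdot a)z_1V_1. \tag{4.4}
$$

Since $\delta e^{ik_1\cdot x}=v\cdot x\,e^{ik_1\cdot x}$, the operator $U_1'$ is $v\cdot\tilde x\,U_1$ plus an ordinary operator of momentum $k_1$, and likewise for $V_1'$. Lorentz transformations commute with $Q$ and $\partial$, so (2.3) gives

$$
QU_1'=\partial V_1'+(v\cdot a)V_1. \tag{4.5}
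$$

Let $\mathbb U'$ and $\mathbb U_i'$ denote $\mathbb U$ and $\mathbb U_i$ with the first factor primed.

Next, define

$$
\Theta=v_m\int_\Gamma dz\left[(b\,\tilde x^m)-\Omega^m\right]. \tag{4.6}
$$

From $Q(b\,\tilde x^m)=(T\tilde x^m)-(bc^m)$ and (3.5),

$$
Q\Theta=v_m\int_\Gamma dz\left[(T\tilde x^m)-Z^m\right]=v\cdot\tilde x(z_0)\,L-v\cdot\mathcal J. \tag{4.7}
$$

Under a constant shift $x\to x+\epsilon$, $\Theta$ changes by $(v\cdot\epsilon)B$ and $\mathbb U'$ changes by $(v\cdot\epsilon)\mathbb U$. So $\Theta\,\mathbb U-B\,\mathbb U'$ is invariant and can be inserted in a correlator. By (4.5) and (4.7), its BRST variation is

$$
\begin{aligned}
Q\left(\Theta\,\mathbb U-B\,\mathbb U'\right)={}&-v\cdot\mathcal J\;\mathbb U+(v\cdot a)B\,\mathbb U_1+L\left[v\cdot\tilde x(z_0)\,\mathbb U-\mathbb U'\right]\\
&-\sum_i\partial_i\left(\Theta\,\mathbb U_i-B\,\mathbb U_i'\right).
\end{aligned}
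$$

The left-hand side has vanishing correlator by property 1 and section 3.3. Applying property 2 to the term with $L$ gives (4.2), with

$$
R=\langle v\cdot\tilde x(z_0)\,\mathbb U-\mathbb U'\rangle_a,\qquad S_i=\langle\Theta\,\mathbb U_i-B\,\mathbb U_i'\rangle_a. \tag{4.8}
$$

Finally, put $a=a_*+tv$ with $v\cdot q=0$ and $v^2=1$, so that $v\cdot a=t$. We check that the $S_i$ are single-valued on $D$. Moving all the $z_i$ once around the cylinder is equivalent to moving $\Theta$, $B$ and $\mathcal N_0$ in the opposite direction, and these are periodic. In the non-planar case one can also rotate one boundary relative to the other. This multiplies $\mathcal I$ by $e^{\pm it\,v\cdot q}=1$ and shifts the contractions of $v\cdot\tilde x$ by a multiple of $v\cdot q=0$.

The last term of (4.2) therefore integrates to zero by property 3. Taking the part linear in $t$ proves (4.3).

The first leg plays no special role in this result. For $n\le10$ one can take $v$ orthogonal to all the momenta. For any $n$, suppose that legs 1 and 2 are adjacent and that $k_1,k_2$ are independent modulo $q$. Every $v$ orthogonal to $q$ is then a sum $v_1+v_2$ with $v_i\cdot k_i=v_i\cdot q=0$, and (4.2) applies to each part. Properties 1 and 2 applied to $B\,\mathbb U$ give

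$$
\sum_i\partial_i\langle B\,\mathbb U_i\rangle_a=2\pi i\,\partial_\tau\langle\mathbb U\rangle_a .
$$

Integrate this over the configurations in which a fixed boundary point lies between $z_1$ and $z_2$. One finds that $\mathbb U_1$ and $\mathbb U_2$ give the same integral up to a $\tau$ derivative. For $q=0$ we may therefore average over all directions of $v$, which gives the covariant form

$$
\mathcal A_n=\frac1{10}\int d\tau\int_Dd^nz\;\frac{\partial}{\partial a^m}\langle\mathcal J^m\,U_1\cdots U_n\rangle_a\Big|_{a=0} \tag{4.9}
$$

up to a surface term in $\tau$.

### 4.3 Gauge invariance and Siegel gauge vertex operators

The derivation made no use of the OPE of $b$ with the vertex operators. So (4.3) has the full BRST invariance of (2.7), whereas the prescription of [5] has only a residual invariance. In particular, the vertex operators (2.4) can be used, and the only non-minimal dependence is then in $\mathcal N_0$.

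Siegel gauge operators can also be used, and they need no smearing. To see this, we first relate them to minimal ones by a covariant version of the construction of [8]. On operators of momentum $k$, the operators $Q$, $b_0$ and $L_0$ act as polynomials in $k$. Let a dot denote $u\cdot\partial/\partial k$, with $u\cdot k=1$. Differentiating $Q^2=0$ and $\{Q,b_0\}=L_0$ gives

$$
\{Q,\dot Q\}=0,\qquad\{b_0,\dot Q\}+\{\dot b_0,Q\}=1 .
$$

Thus $V^*=\dot QV$ is a BRST-closed antifield vertex operator. Suppose that $b_0V=Q\Xi$, which is necessary for Siegel gauge to be accessible and is known for (2.4) [17]. The operators $V_S=b_0V^*$ and $U_S=b_{-1}V_S$ of [5] are then

$$
\begin{aligned}
V_S&=V+Q\Lambda, &\Lambda&=\dot Q\,\Xi-\dot b_0V,\\
U_S&=U+\partial\Lambda+Q\Sigma,\qquad&\Sigma&=-b_0(U+\partial\Lambda).
\end{aligned}\tag{4.10}
$$

The second line holds because $U_S-U-\partial\Lambda$ is closed with weight one and $b_0U_S=0$.

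Now let $f(\bar\lambda\lambda)$ be a smooth function which vanishes for $\bar\lambda\lambda<\varepsilon$ and equals one for $\bar\lambda\lambda>2\varepsilon$. The operators

$$
V_f=V+Q(f\Lambda),\qquad U_f=U+\partial(f\Lambda)+Q(f\Sigma) \tag{4.11}
$$

satisfy (2.3), are regular at $\lambda=0$, and equal $V_S$ and $U_S$ for $\bar\lambda\lambda>2\varepsilon$. This cutoff respects the pure spinor constraint. Any number of such operators can be inserted in (4.3), and changing $f$ is a gauge transformation.

### 4.4 The massless 4-point amplitude

We now show that for four massless states

$$
-\tfrac14\,\big\langle(J+\theta d)\;U_1U_2U_3U_4\big\rangle_a=\big\langle B\;V_1U_2U_3U_4\big\rangle_a \tag{4.12}
$$

at every point of moduli space, with no surface terms.

Take a unit vector $v$ orthogonal to all four momenta, and count $d$ zero modes in (4.2). The function $R$ contains at most four $d$'s and vanishes. The correlators $S_i$ and $\langle B\,\mathbb U_1\rangle_a$ contain at most five, two from the weight-two insertion and three from the $U$'s. All five must be zero modes, and only contractions among the $x$'s remain. Since $v\cdot\tilde x$ does not contract with the plane waves,

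$$
S_i=\sigma_i\,\mathcal I,\qquad\langle B\,\mathbb U_1\rangle_a=K\,\mathcal I
$$

for constants $\sigma_i$ and $K$.

In $\mathcal J^m$, the fifth $d$ can come only from $\theta\gamma^m\gamma^nd$ or from the term $d\,\partial\theta$ in $T$. The latter gives zero, since no $d$ is left to contract with $\partial\theta$. So (4.2) becomes

$$
-\tfrac14\,v_ma_n\big\langle(\theta\gamma^m\gamma^nd)\,\mathbb U\big\rangle_a=(v\cdot a)K\,\mathcal I-\sum_i\sigma_i\,\partial_i\mathcal I. \tag{4.13}
$$

After division by $\mathcal I$, the left-hand side is independent of the $z_i$, while the last term has poles $k_i\cdot k_j(\sigma_j-\sigma_i)/(z_i-z_j)$. For generic momenta the $\sigma_i$ must therefore be equal, and the last term vanishes because $\sum_i\partial_i\mathcal I=0$.

Taking $a$ parallel to $v$ now gives (4.12), where the $J$ term contributes zero by the same counting. Both sides of (4.12) are constants times $\mathcal I$, so it holds for every $a$.

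The left-hand side is easily evaluated with the vertex operators (2.4). The integral over five $d$ zero modes is the one that appears in the anomaly computation of [11], and it gives

$$
K\propto\big\langle(\lambda\gamma^mW_1)(\lambda\gamma^nW_2)(\lambda\gamma^pW_3)(\theta\gamma_{mnp}W_4)\big\rangle_0, \tag{4.14}
$$

where $\langle(\lambda\gamma^m\theta)(\lambda\gamma^n\theta)(\lambda\gamma^p\theta)(\theta\gamma_{mnp}\theta)\rangle_0=1$. For gluons only the lowest component $W[F]=-\frac14F_{mn}\gamma^{mn}\theta$ contributes. Equation (5.4) of [11] implies

$$
\big\langle(\lambda\gamma^p\gamma^{m_1n_1}\theta)(\lambda\gamma^q\gamma^{m_2n_2}\theta)(\lambda\gamma^r\gamma^{m_3n_3}\theta)(\theta\gamma_{pqr}\gamma^{m_4n_4}\theta)\big\rangle_0=-\tfrac2{45}\,t_8^{m_1n_1\cdots m_4n_4},
$$

so the bracket in (4.14) equals $-\frac1{5760}\,t_8F_1F_2F_3F_4$. This is the known kinematic factor, obtained here without the $b$ ghost. The fermionic terms and the overall normalization agree with the standard ones by (4.12). In particular, (4.14) is supersymmetric when momentum is conserved, in spite of its explicit $\theta$.

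The proof of (4.12) applies equally to the operators (4.11), since a massless operator of weight one contains at most one $d$. By properties 1 and 2, the change in the right-hand side under (4.11) is a sum of derivatives of correlators with at most four $d$'s, and so it vanishes. Four integrated Siegel gauge operators, cut off in this way, therefore give the same $K$ for every $\varepsilon$.

Because (4.12) holds pointwise, it can be applied to each chiral half of the closed string. With $d^2z$ normalized so that the torus has area $\mathrm{Im}\,\tau$,

$$
\mathcal A_4^{\rm closed}=\int\frac{d^2\tau}{\mathrm{Im}\,\tau}\int\prod_{i=1}^4d^2z_i\int\frac{d^{10}a}{(2\pi)^{10}}\,\Big|\big\langle\tfrac14(J+\theta d)\,U_1U_2U_3U_4\big\rangle_a\Big|^2. \tag{4.15}
$$

This has the form proposed in [5], with the ghost number current replaced by $\frac14(J+\theta d)$ and the smearing regulator removed.

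### 4.5 A check at 5 points

The $\tau$ derivative in (4.2) first contributes at five points, where it provides an independent test of the coefficient of $\theta\gamma^m\gamma^nd$ in (1.1).

Take five gluons with field strengths $F_i=ik_i\wedge e_i$, and identify ten-forms with numbers. By [11], $\langle\prod_{i=1}^5d\,W[F_i]\rangle=\nu\,F_1\wedge\cdots\wedge F_5$ for constant two-forms $F_i$, with $\nu\neq0$. Momentum conservation implies that $F_1\wedge\cdots\wedge F_5=0$, and that the nine-form $\rho=e_i\wedge\bigwedge_{j\ne i}F_j$ is independent of $i$.

We divide (4.2) by $\mathcal I$ and compare the terms quadratic in $a$, modulo multiples of $v\cdot a$ and $a\cdot k_i$. The $S_i$ drop out, since $S_i/\mathcal I$ is at most linear in $a$ by the counting of $d$ zero modes.

On the left-hand side, the terms with $T$ are proportional to $F_1\wedge\cdots\wedge F_5$ and vanish. The operator $v\cdot Z$ contributes $-\frac14v_ma_n\,\theta\gamma^{mn}d=\frac12\,d\,W[v\wedge a]$, and one vertex operator contributes $a\cdot e_i$. Writing $\iota_a$ for contraction with $a$, this gives

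$$
\frac\nu2\sum_i(a\cdot e_i)\,v\wedge a\wedge\bigwedge_{j\neq i}F_j\;\simeq\;\frac\nu2\,v\wedge a\wedge\iota_a\rho\;\simeq\;\frac\nu2\,a^2\,v\wedge\rho . \tag{4.16}
$$

The last step follows from $\iota_a(v\wedge a\wedge\rho)=0$, which holds because there are no eleven-forms.

On the right-hand side, $\delta F_1=v\wedge e_1+k_1\wedge Me_1$, and the second term drops out by momentum conservation. Hence $R=-\nu\,(v\wedge\rho)\,\mathcal I$. By (2.6), the part of $2\pi i\,\partial_\tau R/\mathcal I$ quadratic in $a$ is $\frac\nu2\,a^2\,v\wedge\rho$. This agrees with (4.16) in both sign and magnitude.

## 5 Summary

We have shown that $bc^m$ has the polynomial representative (1.1), and have used it to write one-loop amplitudes with integrated vertex operators only. The prescription (4.3) applies to open strings with any number of external states of any mass level. Unlike that of [5], it needs neither Siegel gauge nor a smearing regulator, and the pure spinor constraint is imposed throughout. Its equivalence with the standard prescription follows from the three properties listed in section 2.2. The massless four-point amplitude was evaluated for both open and closed strings.

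Two questions remain open. For closed strings with more than four external states, (4.2) determines the chiral integrand up to total derivatives, but we have not analyzed the contact terms that arise when vertex operators cross $\Gamma$. At higher genus there is no unintegrated vertex operator to trade for $c^m$, so the method does not remove the poles that come from products of $b$ ghosts.
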